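\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Fourth-order derivation of the Fokker-Planck equation
and the entropy cost of accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We construct a master equation on a lattice of spacing $\ve$ whose
probability distribution, entropy fluxes and entropy production agree
with those of a given Fokker-Planck equation up to errors of order
$\ve^4$, in place of the usual $\ve^2$. The jumps of each process are
regulated by a two-valued variable that is odd under time reversal.
No lattice dynamics reproduces the evolution of the distribution to a
higher order. We then determine the cost of accuracy when all variables
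are even, so that the Schnakenberg formula applies. For a Fokker-Planck
equation with an equilibrium stationary state, the least entropy
production compatible with an error $\delta$ between $\ve^4$ and $\ve^2$
is of order $\ve^6/\delta^2$, however many internal states are used.
The results hold in any dimension, for smooth periodic drift and
diffusion coefficients.

\end{abstract}

\maketitle

\section{Introduction}

A Fokker-Planck equation \cite{kampen,gardiner} can be reached from a
master equation by making the jumps short and frequent. Tom\'e and
de Oliveira \cite{tome} have recently applied this limit also to the
entropy production of Bergmann and Lebowitz \cite{bergmann} and of
Schnakenberg \cite{schnakenberg}. From rates of the form
$g/2\ve^2\pm h/2\ve$ on a lattice of spacing $\ve$, they obtain the
Fokker-Planck equation with its production and flux of entropy, as
formal limits for $\ve\to0$. Convergence of the entropy production has
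also been shown for the Scharfetter-Gummel rates \cite{nartallo}, and
it is known that it may fail for other rates \cite{horowitz,busiello}.
Our question is how fast the limit can be approached.

The obstacle is already present for a free particle on a line. If it
jumps to each neighboring site with rate $D/\ve^2$, the mode $e^{iqx}$
decays with rate
\beq
\frac{2D}{\ve^2}(1-\cos q\ve)=Dq^2-\frac{D\ve^2}{12}q^4+\dots
\eeq
Longer jumps do not remove the last term, because its coefficient is
the fourth moment of the jumps \cite{pawula}. Accordingly, the usual
master equations are at best of second order
\cite{wang,bourabee,chandran}.

In discrete time there is a remedy. If, at each tick of a clock of
period $\ve^2/6D$, the particle jumps to each side with probability
$1/6$, the term in $q^4$ disappears \cite{chubynsky}. A master equation
has no clock unless we build one from internal states. Such a clock
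must contribute a negative fourth cumulant to the displacement, whereas
detailed balance makes the fourth cumulant of a current nonnegative
\cite{ptaszynski}. We should therefore expect the gain in accuracy to
spoil the entropy production.

This reasoning suggests two problems. The first is to find a clock that
raises the order and leaves the entropy production intact. We show that
one odd two-valued variable for each process is enough. The distribution,
the fluxes and the production of entropy then converge with errors
$O(\ve^4)$, equations (\ref{resA}), (\ref{resB}) and (\ref{resC}), and
for the distribution this order is the highest possible, equation
(\ref{res4}). The second problem is to find the least entropy production
of a clock made of even variables. We prove a lower bound valid for
every master equation on the lattice, equation (\ref{resL}), and show
that at equilibrium it is attained up to a constant factor, equation
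(\ref{law}).

\section{Transition rates}
\label{rates}

The space of states is the unit torus in $d$ dimensions, $1/\ve$ is a
large integer, and the Boltzmann constant is set to one. There are $N$
processes, which may represent different reservoirs. The process $k$
acts along a constant nonzero vector $u_k$ with integer components and
is specified by smooth functions $g_k(x)=2D_k(x)>0$ and $h_k(x)$.
Directions that depend on $x$ are treated in Sec.~\ref{general}.
With $\partial_k=u_k\cdot\nabla$, the Fokker-Planck equation is
\beq
\frac{\partial\rho}{\partial t}=\cL\rho=\sum_k\cL_k\rho,
\qquad \cL_k\rho=-\partial_kJ_k[\rho],
\label{fp}
\eeq
\beq
J_k[\rho]=h_k\rho-\partial_k(D_k\rho)=D_k(K_k\rho-\partial_k\rho),
\qquad K_k=\frac{h_k-\partial_kD_k}{D_k}.
\label{J}
\eeq
The entropy $S=-\int\rho\ln\rho\,dx$ obeys $dS/dt=\cP-\sum_k\Psi_k$,
where \cite{tome}
\beq
\cP=\sum_k\int\frac{J_k^2}{D_k\rho}dx,\qquad \Psi_k=\int J_kK_k\,dx.
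\label{P}
\eeq
Unless stated, the vectors $u_k$ need not span the space. On a finite
time interval, a smooth positive initial density gives a smooth positive
solution, whose derivatives are bounded in terms of those of the data
\cite{kunita}.

We denote by $c$ and $C$ positive constants independent of $\ve$, which
may change from line to line. A function that depends on a parameter is
called smooth if each of its derivatives in $x$ is bounded uniformly in
that parameter. By the Euler-Maclaurin formula, the lattice average of a
smooth function equals its integral up to $O(\ve^4)$.

We start from rates $a_k^\pm$ for the jumps $x\to x\pm\ve u_k$ given by
\beq
\frac1{a_k^\pm(x)}=\ve\int_0^\ve\frac{d\xi}{D_k(x\pm\xi u_k)}
\exp\left(\mp\int_0^\xi K_k(x\pm\xi'u_k)d\xi'\right).
\label{a}
\eeq
They are of the exponentially fitted type of \cite{scharfetter,wang},
and $a_k^\pm=g_k/2\ve^2\pm h_k/2\ve+O(1)$, so their two leading terms
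are the rates of \cite{tome}. They satisfy
\beq
\ln\frac{a_k^\pm(x)}{a_k^\mp(x\pm\ve u_k)}
=\int_0^{\pm\ve}K_k(x+\xi u_k)d\xi.
\label{ldb}
\eeq
The master operator and the entropy flux per site of these jumps are
\beq
Q_k\rho(x)=\sum_\pm\left\{a_k^\pm(x\mp\ve u_k)\rho(x\mp\ve u_k)
-a_k^\pm(x)\rho(x)\right\},
\eeq
\beq
\psi_k(x)=\sum_\pm a_k^\pm(x)\int_0^{\pm\ve}K_k(x+\xi u_k)d\xi.
\eeq
Since $\ve^2a_k^\pm$ is one smooth function of $x$ and $\pm\ve$, these
quantities expand in even powers of $\ve$ with smooth remainders.

To find the terms of order $\ve^2$, we drop the index $k$ and denote
$\partial_k$ by a prime. Along a link we take $\mu>0$ with $\mu'=K\mu$
and put $q=1/D\mu$, so that $qJ=-(\rho/\mu)'$. The current through the
link with midpoint $x$ and ends $x_\pm=x\pm\ve u/2$ is, by (\ref{a}),
\beq
j(x)=\ve\{a^+(x_-)\rho(x_-)-a^-(x_+)\rho(x_+)\}
=\frac{\int qJ\,d\xi}{\int q\,d\xi},
\label{link}
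\eeq
the integrals being taken over the link. Expanding about the midpoint,
\beq
j=J+\frac{\ve^2}{24}\left(J''+\frac{2q'}{q}J'\right)+O(\ve^4).
\eeq
We now introduce
\beq
R_k=\frac{\cL_k\rho}{D_k}.
\eeq
Since $R/\mu=-qJ'$, we have $J[R]=(qJ')'/q$, and therefore
\beq
j=\hat J-\frac{\ve^2}{24}\hat J''+O(\ve^4),\qquad
\hat J=J\left[\rho+\frac{\ve^2}{12}R\right].
\eeq
On the one hand, $Q\rho=-\{j(x_+)-j(x_-)\}/\ve=-j'-\ve^2j'''/24+O(\ve^4)$.
On the other, $\int\rho\psi\,dx$ is the integral of $j$ times the mean
of $K$ over the link, which is $K+\ve^2K''/24+O(\ve^4)$. In both
expressions the terms with coefficient $1/24$ cancel, in the second after
two integrations by parts. Thus, for any smooth $\rho$,
\beq
Q_k\rho=\cL_k\left(\rho+\frac{\ve^2}{12}R_k\right)+O(\ve^4),
\label{Q}
\eeq
\beq
\int\rho\psi_k\,dx=\int J_k\left[\rho+\frac{\ve^2}{12}R_k\right]K_k\,dx
+O(\ve^4).
\label{psi}
\eeq
The first relation is of the kind that underlies the method of Numerov
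\cite{numerov}. What matters here is that the evolution and the entropy
flux are in error by the same shift of the density, so that a single
device can correct both.

The device is a gate $\sigma_k=\pm1$ attached to each process. A state
is now $s=(x,\sigma)$, and $\sigma^k$ denotes $\sigma$ with its $k$-th
component reversed. The transitions and their rates are
\beq
(x,\sigma)\to(x\pm\ve u_k,\sigma^k):\qquad (1+\alpha\sigma_k)a_k^\pm(x),
\label{w1}
\eeq
\beq
(x,\sigma)\to(x,\sigma^k):\qquad
\frac{\theta D_k(x)}{\ve^2}-(1+\alpha\sigma_k)\{a_k^+(x)+a_k^-(x)\}.
\label{w2}
\eeq
We require $0\leq\alpha\leq1$ and $\theta>2(1+\alpha)$, so that no rate
is negative for small $\ve$. The two parameters will enter through
\beq
\beta=\frac1{12}-\frac{\alpha^2}{2\theta}.
\eeq
The simplest choice with $\beta=0$ is $\alpha=1$, $\theta=6$. The process
$k$ then moves the particle only when its gate is open, and each jump
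closes the gate.

\section{Method}

\subsection{Probability distribution}
\label{dist}

We write $\overline F$ for the average of $F(x,\sigma)$ over the gates
and $[F]$ for its average over gates and sites. The distribution $p$ is
normalized by $[p]=1$. The master equation reads $dp/dt=Wp$, with
$W=\ve^{-2}W_0+W_1$ and
\beq
W_0p=\theta\sum_kD_k\{p(x,\sigma^k)-p(x,\sigma)\},\qquad
W_1p=\sum_k(1-\alpha\sigma_k)Q_kp(x,\sigma^k).
\eeq
The operator $W_0$ multiplies a product $\prod_{k\in A}\sigma_k$ by
$-2\theta\sum_{k\in A}D_k$. Hence $W_0F=F_1$ has a smooth solution
whenever $F_1$ is smooth and $\overline{F_1}=0$.

Let $\rho$ solve (\ref{fp}) for $0\leq t\leq T$, and let
$p(x,\sigma,0)=\rho(x,0)$. The normalizing factor is $1+O(\ve^4)$ and
can be ignored. We compare $p$ with
\beq
\tilde p=\rho+\beta\ve^2\rho_1+\ve^2\sum_k\sigma_k(m_k+n_k)+\ve^4p_4,
\label{ansatz}
\eeq
where
\beq
m_k=-\frac{\alpha}{2\theta}R_k,\qquad
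n_k=-m_k(x,0)e^{-2\theta D_kt/\ve^2},
\eeq
and $\rho_1$ is the solution of
\beq
\frac{\partial\rho_1}{\partial t}=\cL\rho_1+\sum_k\cL_kR_k,
\qquad\rho_1(x,0)=0.
\eeq
We note that $\rho_1$ does not depend on $\alpha$ or $\theta$.

Leaving aside $n_k$ and $p_4$, we expand $(\partial_t-W)\tilde p$ by
means of (\ref{Q}). The term of order one is
\beq
\frac{\partial\rho}{\partial t}-\sum_k(1-\alpha\sigma_k)\cL_k\rho
+2\theta\sum_k\sigma_kD_km_k=0.
\eeq
The next term is $\ve^2\Xi$, with $\Xi$ smooth and
\beq
\overline\Xi=\beta(\partial_t-\cL)\rho_1
-\sum_k\cL_k\left(\frac{R_k}{12}+\alpha m_k\right)=0.
\eeq
We can thus remove it by choosing $W_0p_4=\Xi$, and the other
contributions of $p_4$ are $O(\ve^4)$. Finally,
$(\partial_t-\ve^{-2}W_0)\sigma_kn_k=0$, and each derivative of $n_k$
in $x$ is $O(e^{-ct/\ve^2})$. Altogether,
\beq
(\partial_t-W)\tilde p=O(E),\qquad E=\ve^4+\ve^2e^{-ct/\ve^2}.
\label{resid}
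\eeq

The off-diagonal elements of $W$ are nonnegative, and $W$ applied to the
constant $1$ is bounded, by (\ref{Q}). It follows that $e^{tW}$ increases
the maximum norm by at most a factor $e^{Ct}$. Since
$p-\tilde p=O(\ve^4)$ at $t=0$ and $\int_0^TE\,dt=O(\ve^4)$, the Duhamel
formula gives $p-\tilde p=O(\ve^4)$. Averaging over the gates, we reach
\beq
\overline p=\rho+\beta\ve^2\rho_1+O(\ve^4),
\label{resA}
\eeq
uniformly in $x$ and in $0\leq t\leq T$. For $\beta=0$, the distribution
of the position solves the Fokker-Planck equation to fourth order.

The argument is linear and pointwise. It holds for initial data of either
sign, and its constants involve finitely many derivatives of the data but
not the size of the torus. It also holds if $\ve$ is replaced in
(\ref{a}), (\ref{w1}), (\ref{w2}) and (\ref{resA}) by a multiple of the
spacing that is still small. These remarks will be used in
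Sec.~\ref{minimum}.

\subsection{Production and flux of entropy}

For the rest of this section we take $\beta=0$. We regard the gates as
odd under time reversal, like momenta, so that the reverse of
$s=(x,\sigma)$ is $s^*=(x,-\sigma)$. The total rate of escape from $s$,
which is $\theta\sum_kD_k/\ve^2$, is the same as that from $s^*$. In this
case the entropy production with odd variables, defined by the ratio of
the probabilities of a trajectory and of its reverse \cite{spinney,lee},
has the mean rate
\beq
\sum_{s,s'}\pi(s)w(s\to s')
\ln\frac{\pi(s)w(s\to s')}{\pi(s')w(s'^*\to s^*)}\geq0,
\label{odd}
\eeq
where $\pi(s)$ is the probability of $s$ and $w$ denotes the rates. When
$s^*=s$ it is the Schnakenberg formula. That odd variables can keep time
at little cost is known from the pendulum clock \cite{pietzonka}.

The reverse of a transition (\ref{w2}) has the same rate. The reverse of
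a transition (\ref{w1}) has the opposite displacement and starts with the
same value of $\sigma_k$, so the factor $1+\alpha\sigma_k$ drops out of
the ratio. By (\ref{ldb}), the expression (\ref{odd}) becomes
\beq
\cP^\ve=\frac{dS^\ve}{dt}+\sum_k\Psi_k^\ve,\qquad
S^\ve=-[p\ln p],\qquad \Psi_k^\ve=[(1+\alpha\sigma_k)p\,\psi_k].
\eeq
Up to a constant, $S^\ve$ is the Gibbs entropy of the whole system,
gates included.

From (\ref{ansatz}) and $\alpha m_k=-R_k/12$, the density that takes part
in the jumps $k$ is
\beq
\overline{(1+\alpha\sigma_k)p}=\rho-\frac{\ve^2}{12}R_k+O(E).
\eeq
This cancels the shift in (\ref{psi}), so that $\Psi_k^\ve=\Psi_k+O(E)$.

For the entropy we put $e=p-\tilde p=O(\ve^4)$ and write
\beq
-\frac{dS^\ve}{dt}=[(W\tilde p)\ln p]+[e\,W^\dagger\ln\rho]
+[(We)\ln(p/\rho)],
\eeq
where the dagger denotes the adjoint. The second term is $O(\ve^4)$
because $W^\dagger\ln\rho=\sum_k(1+\alpha\sigma_k)Q_k^\dagger\ln\rho$ is
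bounded. So is the third, whose two factors are $O(\ve^2)$. As
$\partial_t\tilde p$ is bounded, (\ref{resid}) shows that the first is
$[\partial_t\tilde p\,\ln\tilde p]+O(E)$. We insert (\ref{ansatz}) and
average over the gates, which removes the terms linear in $\sigma$,
\beq
\overline{\partial_t\tilde p\,\ln\tilde p}=\partial_t\rho\,\ln\rho
+\frac{\ve^4}{\rho}\sum_k(m_k+n_k)\partial_t(m_k+n_k)+O(\ve^4).
\eeq
The middle term is $O(E)$, and hence $dS^\ve/dt=dS/dt+O(E)$. We conclude
that, for $0\leq t\leq T$,
\beq
|\cP^\ve-\cP|+\sum_k|\Psi_k^\ve-\Psi_k|
\leq C\left(\ve^4+\ve^2e^{-ct/\ve^2}\right).
\label{resB}
\eeq
The last term comes from the initial relaxation of the gates. Its time
integral is $O(\ve^4)$, so the total entropy produced up to any time
$t\leq T$ is also correct to fourth order.

\subsection{Stationary state}

Suppose that the vectors $u_k$ span the space. Then $\cL$ is elliptic and
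has a unique stationary density $\rho$, which is smooth and positive.
By the Fredholm alternative, $\cL^\dagger V_0=F-\int\rho F\,dx$ has a
smooth solution for every smooth $F(x)$. We form $\tilde p$ from this
$\rho$, without the terms $n_k$, so that $W\tilde p=O(\ve^4)$ and
$[\tilde p]=1+O(\ve^4)$. Let $p$ be any stationary distribution of the
master equation.

Given a smooth $F(x,\sigma)$, we set $f=\int\rho\overline F\,dx$ and solve
\beq
\cL^\dagger V_0=\overline F-f,\qquad
W_0V_1=F-\overline F-\alpha\sum_k\sigma_k\cL_k^\dagger V_0.
\eeq
Then $F=W^\dagger(V_0+\ve^2V_1)+f+\ve^2F_1$ with $F_1$ smooth, and
therefore
\beq
[F(p-\tilde p)]=\ve^2[F_1(p-\tilde p)]+O(\ve^4).
\eeq
The same relation applied to $F_1$ shows that $[F_1(p-\tilde p)]$ is
$O(\ve^2)$. Thus $[F(p-\tilde p)]=O(\ve^4)$. We take first a function of
$x$ alone, and then $F=(1+\alpha\sigma_k)\psi_k$. Since the stationary
production equals the total flux, we obtain
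\beq
[Fp]=\int F\rho\,dx+O(\ve^4),\qquad
\Psi_k^\ve=\Psi_k+O(\ve^4),\qquad \cP^\ve=\cP+O(\ve^4).
\label{resC}
\eeq
This holds arbitrarily far from equilibrium. At equilibrium all $J_k$
vanish, and (\ref{link}) gives $Q_k\rho=0$. The distribution proportional
to $\rho(x)$ is then exactly stationary, for all $\alpha$ and $\theta$,
and $\cP^\ve=0$.

\subsection{General case}
\label{general}

In the general case of \cite{tome} the vectors $u_k$ depend on $x$, and
\beq
\frac{\partial\rho}{\partial t}=-\nabla\cdot{\sf J},\qquad
{\sf J}=\sum_ku_kJ_k,\qquad J_k=D_k(K_k\rho-u_k\cdot\nabla\rho),
\eeq
with smooth $K_k$ and with $\cP$ given by (\ref{P}). We reduce this case
to the previous one when the diffusion matrix
${\sf D}=\sum_kD_ku_ku_k^{\sf T}$ is positive definite. Let
${\sf K}={\sf D}^{-1}\sum_kD_kK_ku_k$ and
$y_k=\sqrt{D_k}\,(K_k-u_k\cdot{\sf K})$. Since
$\sum_k\sqrt{D_k}\,y_ku_k=0$, we find
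\beq
{\sf J}={\sf D}({\sf K}\rho-\nabla\rho),\qquad
\cP=\int\frac{{\sf J}\cdot{\sf D}^{-1}{\sf J}}{\rho}dx
+\int\rho\sum_ky_k^2\,dx.
\label{split}
\eeq
It is thus enough to reproduce ${\sf D}$, ${\sf K}$ and $\sum_ky_k^2$.

We use the decomposition of Motzkin and Wasow \cite{motzkin}. The matrices
$vv^{\sf T}$ with integer $v$ generate a cone that is dense among the
positive semidefinite matrices. By compactness, finitely many of them,
$v_lv_l^{\sf T}$, generate a cone that has every ${\sf D}(x)$ in its
interior. An interior point is a combination of all the generators with
positive coefficients, which can be continued affinely to nearby points.
A partition of unity then gives ${\sf D}=\sum_lD_l'v_lv_l^{\sf T}$ with
smooth $D_l'>0$.

To the direction $v_l$ we assign $D_l'$ and $K_l'=v_l\cdot{\sf K}$. We
then split the process $l=1$ into $2N$ processes, each with coefficient
$D_1'/2N$, and with forces $v_1\cdot{\sf K}\pm y_k\sqrt{N/D_1'}$. The new
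system has constant integer directions and the same ${\sf D}$, ${\sf K}$
and $\sum_ky_k^2$. Its distribution, entropy production and total flux
are those of the original system, and are obtained to fourth order.

\section{Limits of accuracy}

\subsection{Arbitrary lattice dynamics}

From now on ${\sf D}$ is positive definite, and $\rho$ and $\cP$ refer to
the stationary state of the Fokker-Planck equation. We consider any master
equation with finitely many states $s$, each of which has a position
$x(s)$ on the lattice, together with a stationary distribution $\pi$.
The number of states per site, the range of the jumps and the rates are
unrestricted, and the constants below do not depend on them.

We measure the error through the correlation $\la\chi(x_0)\phi(x_t)\ra$.
It is the mean of $\phi$ at time $t$ when the initial distribution is
weighted by $\chi$. We say that a function has scale $\lambda$ if its
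derivatives of order $j$ are bounded by $\lambda^{-j}$ for
$0\leq j\leq r$. The integer $r$ is fixed, and large enough for the
constant in (\ref{resA}) to involve only $r$ derivatives of the initial
data. Denoting the Fokker-Planck average by $\la\cdot\ra_0$, we define
\beq
\delta(\lambda)=\sup|\la\chi(x_0)\phi(x_t)\ra-\la\chi(x_0)\phi(x_t)\ra_0|,
\qquad
\delta=\sup_{0<\lambda\leq1}\lambda^4\delta(\lambda),
\label{delta}
\eeq
where the first supremum is over functions of scale $\lambda$ and times
$0\leq t\leq2\lambda^2$. Thus $\delta(1)$ is the ordinary error for smooth
observables, and $\delta\geq\delta(1)$ allows the error to grow as
$\lambda^{-4}$ when the resolution is refined.

Let $\Delta$ be the modulus of the change of $e^{2\pi ix_1}$ between the
times $0$ and $t$, where $x_1$ is the first coordinate. Both $\Delta^2$
and $\Delta^4$ are finite sums of products of the type that appears in
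(\ref{delta}). For the diffusion, $\la\Delta^2\ra_0\geq ct$ and
$\la\Delta^4\ra_0\leq Ct^2$ at small $t$. On the lattice, $\Delta$ is
either zero or larger than $\ve$, so $\Delta^4\geq\ve^2\Delta^2$. Hence
\beq
Ct^2+C\delta(1)\geq\ve^2\{ct-C\delta(1)\},
\eeq
and taking for $t$ a small multiple of $\ve^2$ we get
\beq
\delta\geq\delta(1)\geq c\,\ve^4.
\label{res4}
\eeq
Neither stationarity nor the Markov property was used. Therefore no
dynamics on the lattice improves on the order of (\ref{resA}) uniformly
in time.

\subsection{Systems with even variables}

Suppose now that all variables are even, so that the stationary entropy
production is
\beq
\Sigma=\frac12\sum_{s,s'}(F_{ss'}-F_{s's})\ln\frac{F_{ss'}}{F_{s's}},
\qquad F_{ss'}=\pi(s)w(s\to s').
\eeq
We discard the states with $\pi(s)=0$ and assume $\Sigma$ finite. We fix
$\lambda$ with $16\ve\leq\lambda\leq1$ and measure lengths in units of
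$\lambda$ and times in units of $\lambda^2$. The spacing becomes
$\nu=\ve/\lambda$, the entropy productions are multiplied by $\lambda^2$,
and the coefficients remain smooth uniformly in $\lambda$. Our aim is to
bound
\beq
\eta=\delta(\lambda)+2\lambda^2(\Sigma+\cP)
\eeq
from below.

We first remove the irreversibility. Let
\beq
w_0(s\to s')=\frac{F_{ss'}+F_{s's}}{2\pi(s)},\qquad
\gamma_{ss'}=\frac{F_{ss'}-F_{s's}}{F_{ss'}+F_{s's}}.
\eeq
The rates $w_0$ obey detailed balance, and $w_0(1\pm\gamma)$ are the rates
of the given process and of its time reverse. By stationarity the three
processes have the same escape rates. The probabilities of a trajectory
in the last two, relative to the first, are then
$Z_\pm=\prod(1\pm\gamma)$, the product running over the jumps. Their mean
$Z=(Z_++Z_-)/2$ has average one and satisfies
\beq
Z\geq\sqrt{Z_+Z_-}=\prod\sqrt{1-\gamma^2}\geq1-\sum\gamma^2.
\eeq
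Averaging with the rates $w_0$ over trajectories of duration $t$, we find
\beq
\la|Z-1|\ra=2\la(1-Z)^+\ra\leq2t\sum_{s,s'}\pi w_0\gamma^2
\leq t\lambda^2\Sigma,
\eeq
where we used $\gamma\ln\{(1+\gamma)/(1-\gamma)\}\geq2\gamma^2$.

The diffusion and its time reverse have the generators
$\Lambda\pm({\sf J}/\rho)\cdot\nabla$, where
$\Lambda\phi=\rho^{-1}\nabla\cdot(\rho\,{\sf D}\nabla\phi)$ is reversible.
The Girsanov formula gives $Z_\pm=\exp(\pm M-A/2)$, where $M$ is a
martingale with quadratic variation
$A=\int{\sf J}\cdot(2{\sf D})^{-1}{\sf J}\rho^{-2}dt$. Thus $Z\geq1-A/2$,
and by (\ref{split}) the average of $|Z-1|$ is at most $t\lambda^2\cP/2$.
Time reversal only exchanges $\chi$ and $\phi$ in (\ref{delta}).
Consequently the correlations of the two reversible processes differ by
at most $\eta$ for $t\leq2$. For the rest of this subsection the averages
refer to these processes, and $G$ is the backward generator of the rates
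$w_0$.

The next step is to correct the observables for the effect of the internal
states. To a smooth $\phi(x)$ we associate the function of the state
\beq
\hat\phi=\int_0^1e^{tG}\{\phi-(1-t)\Lambda\phi\}dt.
\eeq
An integration by parts gives
\beq
G\hat\phi-\Lambda\phi=e^G\phi-\phi-\int_0^1e^{tG}\Lambda\phi\,dt.
\eeq
Let $e$ stand for either $\hat\phi-\phi$ or $G\hat\phi-\Lambda\phi$. It is
a superposition of terms $e^{tG}\chi$, with $\chi$ smooth and $t\leq1$,
and it vanishes identically if $G$ is replaced by $\Lambda$. Since $G$ and
$\Lambda$ are self-adjoint, $\la e^2\ra$ is a superposition of
correlations at times $t\leq2$ whose counterpart for the diffusion is
zero. The same is true of $\la\chi e\ra$. Hence
\beq
|e|\leq C,\qquad|\la\chi e\ra|\leq C\eta,\qquad\la e^2\ra\leq C\eta,
\label{e}
\eeq
for smooth $\chi(x)$. Expanding in the functions $e$, we see that the
average of a product of factors $\hat\phi$ and $G\hat\phi$ equals, up to
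$O(\eta)$, the diffusion average of the corresponding product of factors
$\phi$ and $\Lambda\phi$.

We denote by $\Delta U$ the change of $U(s)$ in a transition and put
\beq
\cE(U,V)=-\la UGV\ra=\frac12\sum_{s,s'}\pi w_0\,\Delta U\Delta V,\qquad
\cE(U)=\cE(U,U),\qquad
\cE_4(U)=\frac12\sum_{s,s'}\pi w_0(\Delta U)^4.
\eeq
The identity $3(a^2-b^2)^2+(a-b)^4=4(a^3-b^3)(a-b)$ gives
$3\cE(U^2)+\cE_4(U)=4\cE(U^3,U)$. We take $U=\hat\phi$ and
$V=\widehat{\phi^2}$. Then
\beq
\cE(U^2-V)+\frac13\cE_4(U)=-\frac43\la U^3GU\ra+2\la U^2GV\ra-\la VGV\ra.
\eeq
Up to $O(\eta)$ the right-hand side is
$-\frac43\la\phi^3\Lambda\phi\ra_0+\la\phi^2\Lambda\phi^2\ra_0$. With
$\Gamma=\nabla\phi\cdot{\sf D}\nabla\phi$, these two terms equal
$4\la\phi^2\Gamma\ra_0$ and $-4\la\phi^2\Gamma\ra_0$, and they cancel.
Therefore
\beq
\cE(U^2-V)\leq C\eta,\qquad\cE_4(U)\leq C\eta,\qquad\cE(U)\leq C,
\label{small}
\eeq
the last bound holding because $U$ and $GU$ are bounded.

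It remains to show that (\ref{small}) cannot hold on a lattice if $\eta$
is too small. We proceed as in the method of Stein \cite{stein}, in which
quartic forms like $\cE_4$ are known to control the error
\cite{dobler}. Let $B$ be a real function whose first three derivatives
are bounded by $C/\nu$. From $\la GB(U)\ra=0$ and the Taylor formula,
\beq
\la B'(U)GU\ra+\frac12\Big\la B''(U)\sum_{s'}w_0(\Delta U)^2\Big\ra
=O\Big(\frac1\nu\sum_{s,s'}\pi w_0|\Delta U|^3\Big)
=O\Big(\frac{\sqrt\eta}{\nu}\Big),
\label{taylor}
\eeq
where we used the Schwarz inequality and (\ref{small}). In the second
term we write
\beq
\sum_{s'}w_0(\Delta U)^2=G(U^2-V)+(GV-2UGU).
\eeq
The first part contributes at most
$\{\cE(B''(U))\,\cE(U^2-V)\}^{1/2}\leq C\sqrt\eta/\nu$. By (\ref{e}), the
second differs from $\Lambda\phi^2-2\phi\Lambda\phi=2\Gamma$ by
$O(\sqrt\eta)$ in root mean square. In the same way we may replace $U$
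by $\phi$ and $GU$ by $\Lambda\phi$ in what is left of (\ref{taylor}).
This gives
\beq
|\la B'(\phi)\Lambda\phi+B''(\phi)\Gamma\ra|\leq C\frac{\sqrt\eta}{\nu}.
\label{stein}
\eeq

We now choose $\phi$ and $B$. Let $\varphi$ be a fixed smooth even
function, supported in $[-1/2,1/2]$, with $\varphi'<0$ on $(0,1/2)$. On
the first coordinate circle we mark lattice points $\xi_j$ such that the
gaps between consecutive ones lie between $1$ and $4$, and we put
$\phi=\sum_j\varphi(x_1-\xi_j)$. On the lattice, $\phi$ takes only the
values $z_i=\varphi(i\nu)$, $i\geq0$. Those with $1/8\leq i\nu\leq3/8$
are at a distance at least $2c\nu$ from all the others. We set
\beq
B(z)=\nu^2\sum_{1/8\leq i\nu\leq3/8}B_0\left(\frac{z-z_i}{\nu}\right),
\eeq
where $B_0$ is smooth, supported in $(-c,c)$, and equal to $z^2/2$ near
the origin. The derivatives of $B$ have the required bounds. At all
lattice points $B'(\phi)=0$, while $B''(\phi)$ is one in the strips
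$1/8\leq|x_1-\xi_j|\leq3/8$ and zero outside them.

In the strips $\Gamma\geq c$, and they occupy a fixed fraction of the
torus. Applying (\ref{delta}) at $t=0$ to a smooth function supported in
them, we see that their probability is at least $c-C\eta$. Thus
(\ref{stein}) gives $c-C\eta\leq C\sqrt\eta/\nu$, that is,
$\eta\geq c\nu^2$. In the original units,
\beq
\delta(\lambda)+\lambda^2(\Sigma+\cP)\geq c_1\frac{\ve^2}{\lambda^2},
\qquad16\ve\leq\lambda\leq1,
\label{resL}
\eeq
with a constant $c_1>0$ that depends only on the Fokker-Planck equation
and on $r$.

At equilibrium $\cP=0$, and $\Sigma$ is itself the error in the entropy
production. The case $\lambda=1$ then says that, with even variables, the
correlations and the entropy production cannot both be correct beyond
second order. The odd parity of the gates is therefore essential to
(\ref{resB}) and (\ref{resC}).

\subsection{Minimum production of entropy}
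\label{minimum}

From (\ref{resL}) and (\ref{delta}) we have
$\delta+\lambda^6(\Sigma+\cP)\geq c_1\ve^2\lambda^2$. We choose
$\lambda^2=C_1\delta/\ve^2$, where $C_1\geq2/c_1$ is so large that
(\ref{res4}) ensures $\lambda\geq16\ve$. If $\delta\leq\ve^2/C_1$, then
$\lambda\leq1$ and $\lambda^6(\Sigma+\cP)\geq\delta$, or
\beq
\Sigma+\cP\geq\frac{\ve^6}{C_1^3\,\delta^2}.
\label{lower}
\eeq

We show that this bound is attained when $\cP=0$. By Sec.~\ref{general}
we may suppose that the directions are constant. We use the gates of
Sec.~\ref{rates}, now regarded as even, and jumps $\pm\ell u_k$, where
$\ell$ is a multiple of $\ve$ below a small constant $\ell_0$. The
distribution proportional to $\rho(x)$ is stationary. We apply
(\ref{resA}), in units of $\lambda$, to the initial condition $\chi\rho$.
For $\lambda\geq C\ell$ this gives
\beq
\la\chi(x_0)\phi(x_t)\ra=\la\chi(x_0)\phi(x_t)\ra_0
+\beta\frac{\ell^2}{\lambda^2}Y+O\left(\frac{\ell^4}{\lambda^4}\right),
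\label{Y}
\eeq
where $Y$, the average of $\phi\rho_1$ over the torus, is bounded and
independent of $\alpha$, $\theta$ and $\ell$. For smaller $\lambda$ the
error is at most $2$. In particular, $\beta=0$ and $\ell=\ve$ give
$\delta\leq C\ve^4$.

We combine two such systems, both with $\theta=4$. The first has
$\alpha=0$ and jump length $\ve$. It obeys detailed balance and has
$\beta=1/12$, so that $\delta(\lambda)\leq C\ve^2/\lambda^2$ for all
$\lambda$. The second has $\alpha=5/6$ and jump length $\ell$, and
$\beta=-1/288$. All its rates and their reverses lie between $c/\ell^2$
and $C/\ell^2$, so its entropy production is at most $C/\ell^2$.

An additional even variable, constant in time, selects the second system
with probability $\omega$ and the first with probability $1-\omega$, where
\beq
(1-\omega)\frac{\ve^2}{12}=\omega\frac{\ell^2}{288},\qquad
\omega\leq\frac{24\ve^2}{\ell^2}.
\eeq
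The terms in $Y$ then cancel. This is the extrapolation of Richardson
\cite{richardson}, but the weights are positive because the two values of
$\beta$ have opposite signs, and so the result is again a master equation.
For $\lambda\geq C\ell$, (\ref{Y}) gives
$\lambda^4\delta(\lambda)\leq C(\ve^4+\omega\ell^4)$. For smaller
$\lambda$, we have
$\lambda^4\delta(\lambda)\leq C\ve^2\lambda^2+2\omega\lambda^4$. Hence
\beq
\delta\leq C\ve^2\ell^2,\qquad
\Sigma\leq\frac{C\omega}{\ell^2}\leq\frac{C\ve^2}{\ell^4}.
\label{upper}
\eeq
The dynamics can be made irreducible by adding transitions between all
states that obey detailed balance with respect to $\pi$ and have total
rate below $\ve^4$. They do not increase $\Sigma$, and they change
$\delta$ by $O(\ve^4)$.

Given a tolerance $\delta_0$ with $C\ve^4\leq\delta_0\leq\ve^2$, we take
the largest admissible $\ell$ for which the first bound in (\ref{upper})
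does not exceed $\delta_0$. Then $\ell^2\geq c\delta_0/\ve^2$. Let
$\Sigma_{\min}$ be the infimum of $\Sigma$ over all master equations on
the lattice with $\delta\leq\delta_0$. Combining (\ref{lower}) and
(\ref{upper}), we arrive at the following result. For every equilibrium
Fokker-Planck equation with smooth periodic coefficients and positive
definite diffusion matrix, and for small $\ve$,
\beq
c\,\frac{\ve^6}{\delta_0^2}\leq\Sigma_{\min}\leq C\,\frac{\ve^6}{\delta_0^2},
\qquad C\ve^4\leq\delta_0\leq c\,\ve^2.
\label{law}
\eeq
For $\delta_0\geq C\ve^2$ the first system alone gives $\Sigma_{\min}=0$,
and for $\delta_0<c\ve^4$ no master equation exists, by (\ref{res4}).

\section{Conclusion}

By regulating the jumps of each process with an odd two-valued gate, we
have obtained the Fokker-Planck equation, its entropy fluxes and its
entropy production with proved errors of fourth order in the spacing.
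The result covers transient and stationary states, several reservoirs,
and any smooth positive definite diffusion matrix. For the probability
distribution the fourth order cannot be exceeded.

With even variables, accuracy beyond the second order must be paid for.
At equilibrium the least entropy production is of order $\ve^6/\delta^2$.
Third order thus requires an entropy production that stays away from zero,
and fourth order one that diverges as $\ve^{-2}$. Out of equilibrium we
have proved the lower bound (\ref{lower}) but not that it is attained.
We have not determined the best constants, and we have not treated
unbounded spaces or the Hamiltonian terms of the motion in phase space.

\end{document}
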